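\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Linearization of holomorphic semicocycles]
{A short proof of the linearization theorem for holomorphic semicocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elin, Jacobzon and Katriel proved that a non-resonant holomorphic
semicocycle on the unit disk, with values in a unital Banach algebra, is
cohomologous to a constant one. We deduce this from a finite triangular
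linear system and a comparison with a geometric series. The proof needs
neither the generator of the semicocycle nor the K{\oe}nigs function,
and it constructs the linearizing mapping on the whole disk at once. It
also shows that the operators assumed to be invertible in the theorem
need only be surjective.
\end{abstract}

\maketitle

\section{Introduction}

Semicocycles describe linear evolution driven by a dynamical system, and
they are the weights in semigroups of weighted composition operators. A
basic problem is to decide when a change of frame makes a semicocycle
independent of the space variable.

Scalar holomorphic semicocycles on the open unit disk $\D$ were studied
from this point of view in \cite{Konig,JTTY}. Elin, Jacobzon and Katriel
\cite{EJK} allowed values in a Banach algebra. They found that such a
change of frame may then fail to exist, and gave a spectral condition
which guarantees it. The purpose of this note is to give a shorter proof
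of their theorem, working directly from the definitions.

\medskip

Let $\A$ be a complex Banach algebra with unit $1_\A$, $\|1_\A\|=1$, and
let $\A_*$ be its group of invertible elements. We write
$\Hol(\D,\Omega)$ for the holomorphic mappings from $\D$ to $\Omega$,
$\sigma(\cdot)$ for the spectrum, and $\N=\{1,2,\ldots\}$. For
$a,b\in\A$ we put $\ad_b(a)=ab-ba$, with the sign used in \cite{EJK}.

\begin{defin}
A semigroup on $\D$ is a family
$\Ff=\{F_t\}_{t\ge0}\subset\Hol(\D,\D)$, jointly continuous in $(t,z)$,
with $F_0(z)=z$ and $F_{t+s}=F_t\circ F_s$.
\end{defin}

By \cite{BP}, every semigroup satisfies $\partial_tF_t=f\circ F_t$ for
some $f\in\Hol(\D,\C)$, its generator. We consider the case where
$f(z_0)=0$ at a point $z_0\in\D$ and $\lambda:=-f'(z_0)$ has positive
real part. Uniqueness for this differential equation, and its derivative
with respect to $z$, give the familiar relations
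\begin{equation}\label{fixed}
F_t(z_0)=z_0,\qquad {F_t}'(z_0)=e^{-\lambda t},\qquad \Re\lambda>0.
\end{equation}
We make no other use of $f$.

\begin{defin}
A semicocycle over $\Ff$ is a family
$\{\Gamma_t\}_{t\ge0}\subset\Hol(\D,\A)$, jointly continuous in $(t,z)$,
with $\Gamma_0(z)=1_\A$, which obeys the chain rule
\[
\Gamma_{t+s}(z)=\Gamma_t(F_s(z))\Gamma_s(z).
\]
It is linearizable if there are $M\in\Hol(\D,\A_*)$ and $C\in\A$ such
that
\begin{equation}\label{rep}
\Gamma_t(z)=M(F_t(z))^{-1}e^{tC}M(z),\qquad t\ge0,\ z\in\D,
\end{equation}
and it is a coboundary if one can take $C=0$.
\end{defin}

Theorem~3.3 of \cite{EJK} asserts that a semicocycle is linearizable
whenever $B_0=\frac{d}{dt}\Gamma_t(z_0)\big|_{t=0}$ satisfies the
non-resonance condition
\begin{equation}\label{nr}
\sigma(\ad_{B_0})\cap\lambda\N=\emptyset .
\end{equation}

The proof in \cite{EJK} first shows that the semicocycle has a
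holomorphic generator. The K{\oe}nigs function then turns \eqref{rep}
into a singular differential equation. This is solved by a formal power
series, the series is shown by majorants to converge near the origin, and
its sum is continued to the whole domain. For matrices the local step is
the classical reduction of a Fuchsian system \cite[Chapter~4]{CL}.
Functional-analytic treatments of singular systems, such as \cite{HSW},
can replace the majorants, but the other steps remain.

The work closest to ours is the sequel \cite{EJK2}. Its Theorem~4.2
characterizes linearizability by the existence of a limit
\begin{equation}\label{lim}
\lim_{t\to\infty}e^{-tB_0}P(F_t(z))\Gamma_t(z)
\end{equation}
for some polynomial $P$ with $P(z_0)=1_\A$. We borrow this formula, and
the way of checking that the limit linearizes. The convergence results
\cite[Proposition~4.2 and Theorem~4.1]{EJK2} again go through the
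generator, and use growth estimates for its evolution problem. The general
idea of iterating an approximate solution goes back to K{\oe}nigs and
to Sternberg \cite{St}; see \cite{KR} for a global version for flows, and
\cite{ACC} for the use of the order of vanishing in the spectral theory
of scalar composition operators.

The simplification offered here is that both finding $P$ and proving
convergence can be done with the chain rule alone. In
Section~\ref{sect-op} we observe that the operation in \eqref{lim} acts
on finitely many Taylor coefficients as the exponential of a triangular
matrix, and that its iterates make a remainder of high order decay
geometrically on compact subsets of $\D$. In Section~\ref{sect-lin} we
choose the coefficients of $P$ in the kernel of that matrix, and the
theorem follows. No result of \cite{EJK} or \cite{EJK2} is assumed in the
proof.

\section{Operators associated with a semicocycle}\label{sect-op}

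From now on, $\{\Gamma_t\}_{t\ge0}$ is a semicocycle over a semigroup
satisfying \eqref{fixed}. We may assume that $z_0=0$. Indeed, if
$\varphi$ is an automorphism of $\D$ with $\varphi(0)=z_0$, then passing
to $\varphi^{-1}\circ F_t\circ\varphi$ and $\Gamma_t\circ\varphi$
preserves $\lambda$, the values of the semicocycle at the fixed point,
and linearizability.

We recall a textbook fact with its usual proof (see, e.g.,
\cite[Section~I.3]{EN}).

\begin{lemma}\label{lem-exp}
Let $u$ be a continuous mapping of $[0,\infty)$ into a unital Banach
algebra, with $u(0)=1$ and $u(t+s)=u(t)u(s)$. Then $u'(0)$ exists and
$u(t)=e^{tu'(0)}$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the element $v=\int_0^\varepsilon u(s)\,ds$ is
invertible, and $u(t)v=\int_t^{t+\varepsilon}u(s)\,ds$. So $u$ is
differentiable. Then $u'(t)=u'(0)u(t)$, and $e^{-tu'(0)}u(t)$ is
constant.
\end{proof}

In particular, $B_0$ exists and $\Gamma_t(0)=e^{tB_0}$. Define linear
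operators on $\Hol(\D,\A)$ by
\[
(T_tG)(z)=e^{-tB_0}\,G(F_t(z))\,\Gamma_t(z),\qquad t\ge0.
\]
The chain rule gives $T_tT_s=T_{t+s}$. Also, $T_t$ preserves the
condition $G(0)=1_\A$ and commutes with locally uniform limits.

Let $N$ be the least integer such that
\begin{equation}\label{N}
N\Re\lambda>2\|B_0\|.
\end{equation}
For $G(z)=\sum_{k\ge0}a_kz^k$, put $JG=(a_0,\ldots,a_{N-1})\in\A^N$. We
first describe the action of $T_t$ on these coefficients.

\begin{lemma}\label{lem-jet}
There is a lower triangular matrix $L=(L_{kj})_{0\le k,j<N}$ of bounded
operators on $\A$ such that
\[
JT_t=e^{-tL}J\quad(t\ge0),\qquad L_{kk}=k\lambda-\ad_{B_0}.
\]
\end{lemma}

\begin{proof}
For $a\in\A$, the coefficient of $z^k$ in $T_t(az^j)$ is
\[
U_{kj}(t)a=\frac1{2\pi i}\oint_{|z|=1/2}
F_t(z)^j\,e^{-tB_0}\,a\,\Gamma_t(z)\,\frac{dz}{z^{k+1}} .
\]
By the joint continuity of $F$ and $\Gamma$, the bounded operator
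$U_{kj}(t)$ is norm continuous in $t$. Since
$F_t(z)=e^{-\lambda t}z+O(z^2)$, we have
\begin{equation}\label{diag}
U_{kj}(t)=0\quad(k<j),\qquad
U_{kk}(t)a=e^{-k\lambda t}e^{-tB_0}ae^{tB_0},
\end{equation}
and $JG=0$ implies $JT_tG=0$. Hence $JT_t=U(t)J$, where
$U(t)=(U_{kj}(t))_{0\le k,j<N}$. As $J$ is onto, $U(0)$ is the identity
and $U(t+s)=U(t)U(s)$. Lemma~\ref{lem-exp}, applied in the algebra of
bounded operators on $\A^N$, gives $U(t)=e^{-tL}$ with $L=-U'(0)$. It
remains to differentiate \eqref{diag} at $t=0$.
\end{proof}

We turn to the remainder. The holomorphic function $g(z)=F_1(z)/z$ has
$|g(0)|=e^{-\Re\lambda}<1$, so $|g|<1$ on $\D$ by the Schwarz lemma.
Therefore, for $0<r<1$ and $n\in\N$,
\begin{equation}\label{contr}
|F_n(z)|\le r\rho^n\quad\text{when }|z|\le r,\qquad
\text{where }\rho=\max_{|\zeta|\le r}|g(\zeta)|<1 .
\end{equation}

\begin{lemma}\label{lem-tail}
If $R\in\Hol(\D,\A)$ and $JR=0$, then the series $\sum_{n=0}^\infty T_nR$
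converges uniformly on compact subsets of $\D$.
\end{lemma}

\begin{proof}
Write $R(z)=z^NQ(z)$ with $Q\in\Hol(\D,\A)$. The identities
\[
F_n(z)=z\prod_{j=0}^{n-1}g(F_j(z)),\qquad
\Gamma_n(z)=\Gamma_1(F_{n-1}(z))\cdots\Gamma_1(F_0(z))
\]
give
\[
\|(T_nR)(z)\|\le\|Q(F_n(z))\|\prod_{j=0}^{n-1}w(F_j(z)),
\]
where $w(z)=\|e^{-B_0}\|\,|g(z)|^N\,\|\Gamma_1(z)\|$. The function $w$ is
continuous, and $w(0)\le e^{2\|B_0\|-N\Re\lambda}<1$ by \eqref{N}. Fix
$\theta$ with $w(0)<\theta<1$, and fix $r<1$. By \eqref{contr}, all
factors on the right are uniformly bounded for $|z|\le r$, and
$w(F_j(z))\le\theta$ on this disk once $j$ is large. Thus
$\|(T_nR)(z)\|=O(\theta^n)$ uniformly for $|z|\le r$.
\end{proof}

\section{Linearization of semicocycles}\label{sect-lin}

\subsection{A finite criterion}

The two preceding lemmas reduce the problem to a system of $N$ linear
equations, whether or not there are resonances.

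\begin{propo}\label{prop}
The semicocycle is linearizable if and only if the system $Lp=0$ has a
solution $p=(p_0,\ldots,p_{N-1})\in\A^N$ with $p_0=1_\A$. In that case
\eqref{rep} holds with $C=B_0$ and
\[
M=\lim_{n\to\infty}T_nP,\qquad\text{where }
P(z)=\sum_{k=0}^{N-1}p_kz^k .
\]
\end{propo}

\begin{proof}
Let $p$ be such a solution. By Lemma~\ref{lem-jet},
\[
J(T_tP-P)=e^{-tL}p-p=0,
\]
so Lemma~\ref{lem-tail} applies to $R_t=T_tP-P$ for every $t\ge0$. Hence
$T_nP=P+\sum_{j=0}^{n-1}T_jR_1$ converges locally uniformly to some
$M\in\Hol(\D,\A)$, and $M(0)=1_\A$. Since the terms of a convergent
series tend to zero,
\[
T_tM-M=\lim_{n\to\infty}T_nR_t=0 ,
\]
that is,
\begin{equation}\label{inv}
M(z)=e^{-tB_0}M(F_t(z))\Gamma_t(z),\qquad t\ge0,\ z\in\D.
\end{equation}

To obtain \eqref{rep} we only have to show that $M(z)$ is invertible for
each $z\in\D$. Choose $m\in\N$ with $\|\Gamma_{1/m}(\zeta)-1_\A\|<1$ on
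the set $|\zeta|\le|z|$. This set is $\Ff$-invariant by the Schwarz
lemma, so the chain rule writes $\Gamma_n(z)$ as a product of $mn$
invertible elements. Also $M(F_n(z))\to1_\A$ by \eqref{contr}. Thus, for
a large integer $t=n$, all three factors on the right of \eqref{inv} are
invertible.

Conversely, suppose that \eqref{rep} holds. Replacing $M$ by
$M(0)^{-1}M$ and $C$ by $M(0)^{-1}CM(0)$, we may assume that
$M(0)=1_\A$. Setting $z=0$ then gives $C=B_0$, so $T_tM=M$. Hence $p=JM$
satisfies $e^{-tL}p=p$ for all $t\ge0$, and $Lp=0$.
\end{proof}

\subsection{The non-resonant case}

We can now prove the theorem of Elin, Jacobzon and Katriel, under a
slightly weaker hypothesis.

\begin{theorem}\label{main}
Let $\Ff$ be a semigroup on $\D$ whose generator $f$ vanishes at
$z_0\in\D$, and suppose that $\lambda=-f'(z_0)$ has positive real part.
Let $\{\Gamma_t\}_{t\ge0}\subset\Hol(\D,\A)$ be a semicocycle over $\Ff$,
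and put $B_0=\frac{d}{dt}\Gamma_t(z_0)\big|_{t=0}$. Assume that
$\sigma(\ad_{B_0})\cap\lambda\N=\emptyset$, or merely that
\begin{equation}\label{onto}
k\lambda-\ad_{B_0}:\A\to\A\quad\text{is surjective for every }k\in\N .
\end{equation}
Then there is $M\in\Hol(\D,\A_*)$ with $M(z_0)=1_\A$ such that
\[
\Gamma_t(z)=M(F_t(z))^{-1}e^{tB_0}M(z),\qquad t\ge0,\ z\in\D.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-jet}, the system $Lp=0$ reads
\begin{equation}\label{system}
(k\lambda-\ad_{B_0})p_k=-\sum_{j<k}L_{kj}p_j,\qquad 0\le k<N .
\end{equation}
The element $p_0=1_\A$ solves the equation with $k=0$, and \eqref{onto}
lets us choose $p_1,\ldots,p_{N-1}$ in turn. Now apply
Proposition~\ref{prop}.
\end{proof}

The description of coboundaries in \cite{EJK} follows as well.

\begin{corol}
A semicocycle over $\Ff$ is a coboundary exactly when $B_0=0$.
\end{corol}

\begin{proof}
If $B_0=0$, then \eqref{onto} holds and Theorem~\ref{main} applies.
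Conversely, a coboundary has $\Gamma_t(z_0)=1_\A$ for all $t$.
\end{proof}

\medskip

We end with three remarks on the hypothesis of Theorem~\ref{main}. They
play no part in its proof.

\smallskip

(1) Proposition~\ref{prop} is a finite counterpart of
\cite[Proposition~3.2]{EJK}, which involves infinitely many equations. It
also decides resonant cases. For instance, \cite[Example~3.2]{EJK} has
$\A=M_2(\C)$ and
\[
F_t(z)=e^{-t}z,\qquad
\Gamma_t(z)=\begin{pmatrix}e^t&zte^t\\0&e^{2t}\end{pmatrix}.
\]
Here $\lambda=1$ and $B_0=\operatorname{diag}(1,2)$. With $E_{12}$ the
matrix unit, $U_{10}(t)a=te^te^{-tB_0}aE_{12}$, so equation
\eqref{system} for $k=1$ is $p_1-\ad_{B_0}(p_1)=E_{12}$. The upper right
entry of the left-hand side is always zero, so this semicocycle is not
linearizable.

\smallskip

(2) In every Banach algebra, \eqref{onto} is the weakest condition on
$B_0$ alone that ensures linearizability. This follows from the
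construction used in \cite{EJK} to show sharpness in finite dimensions.
Suppose that $c$ lies outside the range of $k\lambda-\ad_{B_0}$ for some
$k\in\N$. Let $h$ be the K{\oe}nigs function, so that
$h\circ F_t=e^{-\lambda t}h$, $h(0)=0$ and $h'(0)=1$. The solution of
\[
\partial_t\Gamma_t(z)=\bigl(B_0+h(F_t(z))^kc\bigr)\Gamma_t(z),\qquad
\Gamma_0(z)=1_\A,
\]
is a semicocycle, by uniqueness and holomorphic dependence for linear
differential equations. If it were linearizable, \eqref{inv} would hold
with $M=\sum_jm_jh^j$ near $0$ and $m_0=1_\A$. Differentiating
\eqref{inv} at $t=0$ and comparing the coefficients of $h^k$ would give
$(k\lambda-\ad_{B_0})m_k=c$, a contradiction.

\smallskip

(3) Conditions \eqref{nr} and \eqref{onto} agree when $\dim\A<\infty$,
but not in general. Let $\A$ consist of the block upper triangular
bounded operators on $\ell^2\oplus\C$, and let $S$ be the backward shift
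on $\ell^2$. Take $\lambda=1$ and
$B_0=\operatorname{diag}(\frac14S-I,\,0)$. Then
\[
(k-\ad_{B_0})\begin{pmatrix}A&x\\0&\alpha\end{pmatrix}
=\begin{pmatrix}kA-\frac14(AS-SA)&(k-1)x+\frac14Sx\\
0&k\alpha\end{pmatrix}.
\]
Since $\|S\|=1$, this operator is invertible for $k\ge2$. For $k=1$ it is
invertible on the diagonal blocks and acts as $\frac14S$ on the corner,
so it is surjective but not injective. Thus \eqref{nr} fails, and yet
every semicocycle with these $\lambda$ and $B_0$ is linearizable.

\end{document}
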